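# The Mazur–Ulam theorem is not effective, and Banach spaces are universal for computable categoricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a renorming of real $c_0$ that has a computable presentation as a metric space but none as a Banach space. Thus the metric of a Banach space does not determine its linear structure effectively, even if the presentation may be changed. The halting problem always suffices. We also show that nearly Euclidean renormings of $\ell^2$ realize every computable dimension, degree spectrum and degree of categoricity realized by a countably infinite graph. In particular, computable categoricity of Banach spaces is $\Pi^1_1$-complete.

## 1. Introduction

There are two standard ways to present a separable Banach space.

- A *computable metric presentation* (or computable Polish presentation) is a dense sequence $(z_i)$ such that the distances $\|z_i-z_j\|$ are uniformly computable.
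- A *computable Banach presentation* [PR] (or effective generating set) is a sequence with dense linear span such that the norms of its rational linear combinations are uniformly computable. These combinations are the *rational vectors*.

A vector is *computable* in a Banach presentation if it is an effective limit of rational vectors. The *computable dimension* of a Banach space is the number of its computable Banach presentations up to computable surjective linear isometry. The space is *computably categorical* if this number is $1$. Its *degree of categoricity*, if it exists, is the least Turing degree that computes such an isometry between any two computable Banach presentations. All these notions relativize.

We address two basic questions.

**Do the two kinds of presentation describe the same spaces?** By the Mazur–Ulam theorem, the metric of a real Banach space determines the space up to linear isometry. For Hilbert space this is effective [Me]. Melnikov [Me] and Melnikov and Ng [MN] showed that $C[0,1]$ has computable metric presentations in which the vector operations are not computable. But $C[0,1]$ also has a computable Banach presentation. To my knowledge it has remained open whether every Banach space with a computable metric presentation has *some* computable Banach presentation. See [DM] for background. We show that the answer is no.

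**Theorem A.** *There is a real Banach space $Z$, isomorphic to $c_0$, that has a computable metric presentation but no computable Banach presentation.*

By Mazur–Ulam, $Z$ is not even isometric as a metric space to a computable Banach space. Moreover, addition is noncomputable in *every* computable metric presentation of $Z$. Indeed, computable addition would let us compute $\|\sum n_iz_i\|$, for integers $n_i$, as the distance between $z_0+\sum_{n_i>0}n_iz_i$ and $z_0+\sum_{n_i<0}|n_i|z_i$. Proposition 5 shows that the gap between the two notions is never more than one Turing jump.

**Which Banach spaces are computably categorical?** For computable $p\ge1$, McNicholl showed that $\ell^p$ is computably categorical exactly when $p=2$ [Mc1], and that otherwise its degree of categoricity is $\mathbf 0'$ [Mc2]. Clanin, McNicholl and Stull [CMS] and Brown and McNicholl [BM] completed the picture for separable $L^p$ spaces, where the degrees $\mathbf 0,\mathbf 0',\mathbf 0''$ occur. Xie and Zhao [XZ] recently determined which Lebesgue spaces are computably presentable. Brown and McNicholl [BM, §7] asked whether some Banach space has no degree of categoricity. Our second theorem treats Banach spaces in general.

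**Theorem B.** *Fix real or complex scalars and a rational $c$ with $1<c\le1.05$. To each graph $G$ on $\mathbb N$ one can associate a renorming $Y_G$ of $(\ell^2,|\cdot|)$, with $|x|\le\|x\|_G\le c|x|$, such that the following hold for every Turing degree $\mathbf d$.*

1. *The standard basis is a $G$-computable Banach presentation of $Y_G$, uniformly in $G$.*
2. *Every $\mathbf d$-computable Banach presentation of $Y_G$ is $\mathbf d$-computably linearly isometric to the standard presentation of $Y_{G'}$, for some $\mathbf d$-computable $G'\cong G$.*
3. *The standard presentations of $Y_G$ and $Y_{G'}$ are $\mathbf d$-computably linearly isometric if and only if $G$ and $G'$ are $\mathbf d$-computably isomorphic.*

**Corollary C.** *The index set of the computably categorical Banach spaces is $\Pi^1_1$-complete. There are computable Banach spaces of every finite computable dimension $n\geq 1$, with degree of categoricity $\mathbf 0^{(\alpha)}$ for every computable ordinal $\alpha$, and with no degree of categoricity.*

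So the classification of the computably categorical $L^p$ spaces has no hyperarithmetical extension to all Banach spaces, or even to those close to Hilbert space.

**Idea of the proof of Theorem A.** A metric presentation may replace its points $x\in\ell_\infty^N$ by $(x,\theta(x))$, for any $1$-Lipschitz $\theta$, since no distance changes. A Banach presentation must commit itself to information about a whole plane $V(\mathbb R^2)$. We use these commitments to turn a pointwise lower bound on a divergence of $\theta$ into a lower bound on the new coordinates of $V$. This is motivated by the averaging of derivatives in Godefroy and Kalton [GK].

We then arrange that the new coordinates tend to $0$ on each of our points but not on $V$. Hence $V$ cannot lie in $c_0$. The difficulty is to repeat the step infinitely often with summable loss, and Lemma 2 is what makes this possible.

Scalars are real in Sections 2–5.

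## 2. Two divergence inequalities

In Sections 2 and 3, $E=\ell_\infty^N$ with $N\ge2$, and $t_1,t_2$ are its first two coordinate functionals. Let $u_1,u_2$ be the standard basis of $\mathbb R^2$. Fix a linear map $V:\mathbb R^2\to E$ that is *normalized*, meaning that $(t_1(Vm),t_2(Vm))=m$ for all $m$.

For a Lipschitz function $f$ on $E$, let $\partial_mf$ be its derivative in the direction $Vm$. It exists almost everywhere. The *slope* of a linear functional $\varphi$ is $\max(|\varphi(Vu_1)|,|\varphi(Vu_2)|)$, so that $|\varphi(Vm)|\le\operatorname{slope}(\varphi)\|m\|_1$. We write $\operatorname{med}$ for the median of three numbers. The median of three $1$-Lipschitz functions is $1$-Lipschitz.

Fix a finite set $F\subset E$ and a point $p\in E$.

**Lemma 1.** *Suppose a functional $\alpha$ of norm at most $1$ vanishes on $F$ and has slope greater than $1/64$. Then there are $m_1,m_2\in\mathbb Q^2$ and $1$-Lipschitz functions $\beta_1,\beta_2$ vanishing on $F\cup\{p\}$ such that*
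$$\operatorname{ess\,inf}\,(\partial_{m_1}\beta_1+\partial_{m_2}\beta_2)>\tfrac1{100}(\|m_1\|_1+\|m_2\|_1).$$

*Proof.* By symmetry, assume that the slope is $a=\alpha(Vu_1)$. Put $b=\alpha(Vu_2)$, $\tau=t_2-t_2(p)$, and
$$\beta_1=\operatorname{med}(-\tau,\tau,\alpha),\quad \beta_2=\operatorname{med}(-\alpha,\alpha,\tau),\quad m_1=u_1,\quad m_2=(-b,a).$$
Both functions vanish wherever $\alpha$ or $\tau$ does. We have $\partial_{m_1}\alpha=\partial_{m_2}\tau=a$ and $\partial_{m_1}\tau=\partial_{m_2}\alpha=0$.

Near almost every point, $(\beta_1,\beta_2)$ equals $(\alpha,\pm\alpha)$ or $(\pm\tau,\tau)$. Hence $\partial_{m_1}\beta_1+\partial_{m_2}\beta_2=a$ almost everywhere. Since $\|m_1\|_1+\|m_2\|_1\le1+2a<100a$, the required inequality holds. It persists when $m_2$ is replaced by a nearby rational vector. ∎

For $n\ge1$, let $v_0,\dots,v_{2n}$ be the equally spaced points on the polygonal path from $v_0=u_1$ through $v_n=u_2$ to $v_{2n}=-u_1$. Each has $\ell_1$-norm $1$. For a finite nonempty set of functionals $W=-W$, put
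$$\sigma_W(m)=\max_{\varphi\in W}\varphi(Vm),\qquad \Phi_n(W)=\sum_{j<2n}\sigma_W(v_j).$$

**Lemma 2.** *Suppose all members of $W$ have norm at most $1$, vanish on $F$, and have slope at most $1/32$. Let $u\in\{u_1,u_2\}$. Then there are $1$-Lipschitz functions $\theta_0,\dots,\theta_{2n-1}$ vanishing on $F$, and a $1$-Lipschitz function $\beta$ vanishing on $F\cup\{p\}$, such that almost everywhere*
$$\sum_{j<2n}\partial_{v_j}\theta_j+\tfrac1{16}\partial_u\beta\ \ge\ \Phi_n(W)+\tfrac1{16}\sigma_W(u)-\tfrac1n.$$

*Proof.* Choose $\alpha_j\in W$ with $\alpha_j(Vv_j)=\sigma_W(v_j)$ and $\alpha_{2n}=-\alpha_0$. Define the $1$-Lipschitz affine functions
$$\ell_1(x)=\tfrac12(t_1+t_2)(x-p),\qquad \ell_2(x)=\tfrac12(t_2-t_1)(x-p),$$
$$\tau_1=\tfrac14\ell_1+\tfrac38(\alpha_0+\alpha_n),\qquad \tau_2=\tfrac14\ell_2+\tfrac38(\alpha_n+\alpha_{2n}).$$
Let $k(j)=1$ for $j<n$ and $k(j)=2$ for $n\le j<2n$. Then $\partial_{v_j}\ell_{k(j)}=1/2$, so
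$$\partial_{v_j}\tau_{k(j)}\ge\tfrac18-\tfrac3{128}\ge\sigma_W(v_j)+\tfrac1{16}.\tag{1}$$
In particular no function $\tau_k-\alpha_i$ is constant, so the sets $\{\tau_k=\alpha_i\}$ are null.

Put $\theta_j=\operatorname{med}(\alpha_j,\alpha_{j+1},\tau_{k(j)})$, which vanishes on $F$. Let $\Omega_j$ be the set where $\tau_{k(j)}$ lies strictly between $\alpha_j$ and $\alpha_{j+1}$, and let $\Omega=\bigcup_j\Omega_j$. On $\Omega_j$ we have $\theta_j=\tau_{k(j)}$. Almost everywhere off $\Omega_j$, the function $\theta_j$ is locally $\alpha_j$ or $\alpha_{j+1}$. There $\partial_{v_j}\theta_j\ge\sigma_W(v_j)-\gamma_j$, where
$$0\le\gamma_j:=(\alpha_j-\alpha_{j+1})(Vv_j)\le(\alpha_{j+1}-\alpha_j)\big(V(v_{j+1}-v_j)\big).$$
The last inequality uses the maximality of $\alpha_{j+1}$ at $v_{j+1}$.

On each side of the path, $v_{j+1}-v_j$ is constant and has $\ell_1$-norm $2/n$. So the upper bounds telescope, and $\sum_j\gamma_j\le2\cdot\frac2{32}\cdot\frac2n\le\frac1n$. Together with (1), this gives
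$$\sum_{j<2n}\partial_{v_j}\theta_j\ge\Phi_n(W)-\tfrac1n+\tfrac1{16}\mathbf 1_\Omega\quad\text{a.e.}\tag{2}$$

Let $\rho=\max(|\ell_1|,|\ell_2|)$ and $A=|\alpha_0|+|\alpha_n|$. We claim that almost every point with $\rho<A$ lies in $\Omega$. If $\alpha_0\alpha_n\le0$ at such a point, then $|\alpha_0-\alpha_n|=A$ and
$$\big|\tau_1-\tfrac12(\alpha_0+\alpha_n)\big|=\big|\tfrac14\ell_1-\tfrac18(\alpha_0+\alpha_n)\big|\le\tfrac38A<\tfrac12A.$$
So $\tau_1$ lies strictly between $\alpha_0$ and $\alpha_n$. Outside a null set, it therefore lies strictly between $\alpha_j$ and $\alpha_{j+1}$ for some $j<n$. If instead $\alpha_0\alpha_n>0$, then $\alpha_n\alpha_{2n}<0$, and the same argument applies to $\tau_2$. This proves the claim.

Let $\alpha=\alpha_0$ if $u=u_1$, and $\alpha=\alpha_n$ if $u=u_2$. Put $\beta=\operatorname{med}(-\rho,\rho,\alpha)$, which vanishes on $F\cup\{p\}$. By the claim, $\beta=\alpha$ almost everywhere off $\Omega$, and hence $\partial_u\beta=\sigma_W(u)$ almost everywhere off $\Omega$. Also $\partial_u\beta\ge-1/2\ge\sigma_W(u)-1$ almost everywhere. Thus $\partial_u\beta\ge\sigma_W(u)-\mathbf 1_\Omega$ almost everywhere. Divide by $16$ and add (2). ∎

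## 3. Finite certificates

Let $\mathcal P$ be the $\mathbb Q$-vector space of functions on $E$ of the form $a+b$. Here $a$ is affine with rational coefficients, and $b$ is continuous, periodic under $R\mathbb Z^N$ for some positive integer $R$, and piecewise affine with finitely many pieces per period, all given by rational data.

Members of $\mathcal P$ have finite descriptions. From these one can compute Lipschitz constants and values at rational points, and decide linear identities. For $\psi\in\mathcal P$, let $\mathcal D\psi$ be the finite set of its derivatives on its full-dimensional pieces. Then
$$\psi(x)-\psi(x')\le\max_{\varphi\in\mathcal D\psi}\varphi(x-x').\tag{3}$$

The next lemma converts a lower bound on a *sum* of directional derivatives into separate lower bounds on single directional derivatives.

**Lemma 3.** *For $1\le j\le r$, let $m_j\in\mathbb Q^2$, and let $\theta_j$ be a $1$-Lipschitz function vanishing on a finite set $F_j\subset\mathbb Q^N$. Suppose $\operatorname{ess\,inf}\sum_j\partial_{m_j}\theta_j>d$. Then there are $1$-Lipschitz $\vartheta_j\in\mathcal P$ vanishing on $F_j$, and finitely many $\psi_i\in\mathcal P$ and $w_i\in\mathbb Q^2$, such that*
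$$\sum_j\vartheta_j(x)\,m_j=\sum_i\psi_i(x)\,w_i\quad\text{for all }x\in E,\tag{4}$$
$$\sum_i\min_{\varphi\in\mathcal D\psi_i}\varphi(Vw_i)>d.\tag{5}$$

*Proof.* **Step 1: passing to trigonometric polynomials.** Let $U$ be the open convex set of linear maps $L=(L_j):E\to\mathbb R^r$ with all $\|L_j\|<1$ and $\sum_jL_j(Vm_j)>d$. Multiply $\theta=(\theta_j)$ by a constant slightly less than $1$. Then $D\theta$ lies almost everywhere in a compact convex set $K\subset U$.

Fix $L\in K$ and put $f=\theta-L$. In Euclidean norms, $|f(x)|\le C(1+|x|)$ for some $C$. Let $F^*=\bigcup_jF_j$. For any $\delta>0$ there is a smooth compactly supported $\chi:E\to[0,1]$ with $\chi=1$ on $F^*$ and $|D\chi(x)|(1+|x|)\le\delta$. (Take a slowly varying function of $\log(1+|x|^2)$.) The derivative
$$D(L+\chi f)=\chi D\theta+(1-\chi)L+f\otimes D\chi$$
lies almost everywhere in the closed $C\delta$-neighbourhood $K'$ of $K$. Choose $\delta$ so small that $K'\subset U$.

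Extend $\chi f$ periodically from a cube of integer side whose interior contains the support of $\chi$. Its Fejér means $f_k$ converge to it uniformly. Since $K'$ is closed and convex and the Fejér kernel is a probability density, $L+Df_k$ takes values in $K'$.

The points of $F^*$ are distinct on the torus. So the errors on $F^*$ can be corrected by adding a linear combination of finitely many fixed trigonometric polynomials, with coefficients tending to $0$ as $k\to\infty$. For large $k$ we obtain a map $\theta'$, linear plus a trigonometric polynomial, with $\theta'=\theta$ on $F^*$ and $D\theta'\in U$ everywhere. By periodicity, the range of $D\theta'$ is compact.

**Step 2: splitting the divergence.** Let $\Theta=\sum_j\theta_j'm_j:E\to\mathbb R^2$, and put $\operatorname{div}\Theta=\partial_{u_1}\Theta_1+\partial_{u_2}\Theta_2$. For every smooth decomposition $\Theta=\sum_i\psi_iw_i$ we have $\operatorname{div}\Theta=\sum_i\partial_{w_i}\psi_i$. In particular $\inf\operatorname{div}\Theta>d$.

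Write $\Theta=\Theta^0+\dots+\Theta^I$, where $\Theta^0$ is affine and $\Theta^i=a_i\cos\xi_i+b_i\sin\xi_i$ for $i\ge1$, with $a_i,b_i\in\mathbb R^2$ and $\xi_i\in E^*$. Let $w_0=u_1$. For $i\ge1$ choose $w_i\ne0$ with $\xi_i(Vw_i)=0$. Choose $w_{I+1}\neq0$ parallel to none of $w_0,\dots,w_I$. Expand
$$\Theta^i=\psi_iw_i+\psi_i^*w_{I+1}\quad(0\le i\le I),\qquad\text{and put}\quad\psi_{I+1}=\sum_{i\le I}\psi_i^*.$$
Then $\Theta=\sum_{i\le I+1}\psi_iw_i$, and $\partial_{w_i}\psi_i$ is constant for every $i\le I$. Therefore
$$\sum_{i\le I+1}\inf\partial_{w_i}\psi_i=\inf\operatorname{div}\Theta>d.$$

**Step 3: making the data rational.** Each $\theta_j'$ and each $\psi_i$ is affine plus smooth periodic. Such a function can be approximated in the Lipschitz seminorm by members of $\mathcal P$. To do so, interpolate its periodic part on the standard triangulation of a fine rational grid containing $F^*$. Then perturb the affine part and the finitely many vertex values to rationals. For $\theta'_j$ we can do this keeping the value $0$ on $F_j$. Perturb the $w_i$ to rational vectors as well.

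If the approximations are close enough, the Lipschitz bounds and (5) hold. The two sides of (4) now differ by $\psi'u_1+\psi''u_2$, where $\psi',\psi''\in\mathcal P$ have arbitrarily small Lipschitz constants. Adding these two terms to the right side gives (4) and preserves (5). ∎

## 4. The diagonal construction

A *test* on $c_0$ or $\ell_\infty^N$ is the maximum of finitely many finitely supported rational linear functionals of norm at most $1$.

**Proposition 4.** *For every $e\in\mathbb N$ there are a space $X_e$, equal to $c_0$ or to some $\ell_\infty^N$ with $N\geq 2$, a dense sequence $(p_i^e)_i$ in $X_e$, and tests $(g_l^e)_l$ with $g_0^e=t_1$ and $g_1^e=t_2$, such that:*

(a) *The numbers $\|p_i^e-p_j^e\|$ and $g_l^e(p_i^e-p_j^e)$ are computable uniformly in $e,i,j,l$.*

(b) *There is no normalized linear $V:\mathbb R^2\to X_e$ such that, for all $l,k\in\mathbb N$ and $m\in\mathbb Q^2$, program $e$ on input $(e,l,m,k)$ returns a rational within $2^{-k}$ of $g_l^e(Vm)$.*

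*Proof.* We describe a construction that is effective uniformly in $e$, and drop the superscript.

**Framework.** At each stage we have a current space $E=\ell_\infty^N$, finitely many points $p_i$ with current positions in $\mathbb Q^N$, and finitely many tests. Initially $N=2$ and the tests are $t_1,t_2$. Positions change only by appending coordinates. Each test is modified at most once. Each new coordinate functional is also listed as a new test, and such tests are never modified. We maintain the following rule, which gives (a).

> $(*)$ Once $\|p_i-p_j\|$ or $g_l(p_i-p_j)$ is defined, its value never changes.

At every stage, whatever else is happening, we list one more copy of the zero test and add one new point. The new point is placed at the first vector of $\mathbb Q^N$, in a fixed enumeration, that is not a current position. We call this the *background activity*.

Call program $e$ *honest* if, for the final space and the final tests, there is a map $V$ as described in (b). In that case fix such a $V$. Sections 2 and 3 will be applied to its truncation to the current coordinates.

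The construction has access only to the program's claimed approximations of the numbers $g_l(Vm)$. These numbers include the current matrix entries of $V$. Consider a strict inequality between explicit piecewise linear expressions in finitely many of them. To *verify* it means to run the program at higher and higher precision until its answers, with their claimed error bounds, imply the inequality. For an honest program, verification succeeds exactly when the inequality is true of the final tests. For other programs, any wait or search below may last forever, and then only the background activity continues.

**Rounds.** A *certificate* is a finite tuple $(\vartheta_j,m_j,\psi_i,w_i,d)$ such that:

- $\vartheta_j,\psi_i\in\mathcal P$, $m_j,w_i\in\mathbb Q^2$ and $d\in\mathbb Q$;
- the $\vartheta_j$ are $1$-Lipschitz;
- (4) holds, and (5) has been verified.

Certificates can be searched for effectively. Given a certificate and a finite set $F$ of existing points, the $\kappa$-th *round* of the construction ($\kappa=1,2,\dots$) proceeds as follows.

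1. Choose a rational $\lambda>0$ such that each $\lambda\psi_i$ is $1$-Lipschitz and $|\lambda\psi_i|\le2^{-\kappa}$ on $F$. Take new variables $y_j,s_i$. Choose a rational $\mu>0$ such that both components of
$$H=(H_1,H_2)=\mu\Big(\sum_jy_jm_j-\lambda^{-1}\sum_is_iw_i\Big)$$
have norm at most $1$. List the new tests $G_i=\lambda\max_{\varphi\in\mathcal D\psi_i}\varphi$ and $h_1=h_2=0$.

2. Wait until the following is verified:
$$\lambda^{-1}\sum_iG_i(-Vw_i)+\mu^{-1}\big(h_1(-Vu_1)+h_2(-Vu_2)\big)<-d.\tag{6}$$

3. Append the coordinates $y_j,s_i$. Move each existing point from its position $x$ to $\big(x,(\vartheta_j(x))_j,(\lambda\psi_i(x))_i\big)$. Replace $G_i$ by $\max(G_i,s_i)$, and $h_k$ by $\max(0,H_k)$.

Step 3 respects $(*)$. Distances are unchanged because the appended functions are $1$-Lipschitz. The values of $G_i$ on differences of existing points are unchanged by (3). Those of $h_k$ are unchanged because, by (4), $H$ vanishes on all existing points.

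*Claim. If the program is honest, the round is completed and*
$$\sum_jy_j(Vm_j)>d.\tag{7}$$

Suppose step 2 lasted forever. Then the tests from step 1 would be final, and for those tests (6) is equivalent to (5). So (6) would be true and would eventually be verified, a contradiction.

Hence step 3 is carried out. By honesty, (6) holds for the *modified* tests. For these, the left side of (6) is at least
$$-\lambda^{-1}\sum_is_i(Vw_i)-\mu^{-1}\big(H_1(Vu_1)+H_2(Vu_2)\big)=-\sum_jy_j(Vm_j).$$
This proves the claim.

**Phases.** Let $\varepsilon_k=(1+2^{-k})/200$. Phase $k$ starts with a finite set $F$ of *frozen* points and a *witness* $(\alpha,u)$. Here $\alpha$ is a coordinate functional or its negative, $\alpha$ vanishes on $F$, $u\in\{u_1,u_2\}$, and $\alpha(Vu)>\varepsilon_k$ if the program is honest. Phase $0$ starts with $F=\emptyset$ and the witness $(t_1,u_1)$.

In phase $k$, wait until $p_k$ exists and put $p=p_k$. Choose an integer $n\ge32/(\varepsilon_k-\varepsilon_{k+1})$ and set $W=\{\alpha,-\alpha\}$. Then run the following loop. Wait until the hypothesis of one of the two cases below is verified, and act on the first one verified. For an honest program, at least one of them will be.

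*Case L: some member of $W$ has slope greater than $1/64$.* Search for a certificate with two functions $\vartheta_1,\vartheta_2$, both vanishing on $F\cup\{p\}$, and with $d=(\|m_1\|_1+\|m_2\|_1)/100$. Run a round with it. Wait to verify $\alpha'(Vu')>\varepsilon_{k+1}$ for some $\alpha'\in\{\pm y_1,\pm y_2\}$ and $u'\in\{u_1,u_2\}$. End the phase with the new witness $(\alpha',u')$.

For an honest program, the search succeeds by Lemmas 1 and 3. By (7), one of $y_1,y_2$ then has slope greater than $1/100>\varepsilon_{k+1}$, so the last wait ends.

*Case S: all members of $W$ have slope less than $1/32$.* Search for a certificate such that:

- $\vartheta_0,\dots,\vartheta_{2n-1}$ vanish on $F$, and $\vartheta_{2n}$ vanishes on $F\cup\{p\}$;
- $m_j=v_j$ for $j<2n$, and $m_{2n}=u/16$;
- the inequality $d>\Phi_n(W)+\frac1n+\frac{\varepsilon_{k+1}}{16}$ has been verified.

Run a round with it, and put $W'=W\cup\{\pm y_j:j<2n\}$. Wait to verify one of
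$$y_{2n}(Vu)>\varepsilon_{k+1},\qquad\Phi_n(W')>\Phi_n(W)+\tfrac1n.\tag{8}$$
If the first is verified, end the phase with the new witness $(y_{2n},u)$. If the second is verified first, replace $W$ by $W'$ and repeat the loop.

For an honest program, $\sigma_W(u)>\varepsilon_k$. By the choice of $n$,
$$\Phi_n(W)+\tfrac1{16}\sigma_W(u)-\tfrac1n>\Phi_n(W)+\tfrac1n+\tfrac{\varepsilon_{k+1}}{16}.$$
So the search succeeds by Lemmas 2 and 3. Then (7) gives $\Phi_n(W')+\frac1{16}y_{2n}(Vu)>d$, so one of the inequalities (8) is true.

If the loop is repeated $n^2$ times, we stop everything except the background activity. This never happens for an honest program. Indeed, each repetition raises $\Phi_n(W)\geq0$ by more than $1/n$, while $\Phi_n(W)\le n/16$ whenever Case S applies.

*End of a phase.* Fix an enumeration $(q_i)$ of the finitely supported rational sequences. When phase $k$ ends, add a new point at $q_i$ for each $i\le k$ such that $q_i$ is supported on the coordinates that existed at the start of the phase. Add these points and $p$ to $F$. The new witness was created during the phase, so it vanishes on the enlarged $F$. Begin phase $k+1$.

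**The final space.** If only finitely many rounds are completed, $N$ is eventually constant. We put $X_e=\ell_\infty^N$, and the background activity makes the points dense.

Otherwise every phase ends, since each phase contains only finitely many rounds. We put $X_e=c_0$. Every point is eventually frozen. After that, all its new $y$-coordinates are $0$, and its $s$-coordinates from round $\kappa$ have modulus at most $2^{-\kappa}$. So its final position lies in $c_0$. For each $i$ and all large $k$, a point is placed at $q_i$ and frozen at the end of phase $k$. Its final position is within $2^{-k}$ of $q_i$. So the points are dense.

Finally, suppose the program is honest. We have shown that then every phase ends, so $X_e=c_0$. The witnesses give infinitely many distinct coordinates of slope greater than $1/200$. This contradicts $Vu_1,Vu_2\in c_0$, and (b) follows. ∎

## 5. Proof of Theorem A

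We encode all the tests into a single norm.

Let $X=(\bigoplus_eX_e)_{c_0}$, which is isometric to $c_0$. Consider the finitely supported sequences whose $e$-th entry has the form $p_i^e-p_0^e$. They form a dense sequence $(x_i)$ in $X$.

Regard each $g_l^e$ as a function on $X$. List these functions effectively as $f_1,f_2,\dots$, and put $f_0=0$. Then $f_n=\max_{\varphi\in K_n}\varphi$ for a finite subset $K_n$ of the unit ball of $X^*$. By Proposition 4(a), the numbers $\|x_i-x_j\|$ and $f_n(x_i-x_j)$ are uniformly computable.

Put $\eta_n=2^{-n-3}$ and $b_n(r)=(1-\eta_n^2)r_1+2\eta_nr_2$ for $r\in\mathbb R^2$. On $Z=\mathbb R^2\oplus X$ define
$$\Gamma(r,x)=\sup_n\max_{\varphi\in K_n}|b_n(r)+\eta_n\varphi(x)|,$$
$$\|(r,x)\|=\max\big\{\|x\|+\Gamma(r,x),\ \tfrac12|r_1|+|r_2|\big\}.$$
Since $\Gamma$ is a bounded seminorm, this is a norm equivalent to the product norm. So $Z$ is isomorphic to $c_0$.

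**$Z$ has a computable metric presentation.** The $n$-th term of the supremum defining $\Gamma$ equals
$$\max\{b_n(r)+\eta_nf_n(x),\,-b_n(r)+\eta_nf_n(-x)\}.$$
It differs from $|r_1|$ by at most $\eta_n(|r_1|+2|r_2|+\|x\|)$. Hence $\Gamma(r,x_i-x_j)$ is computable uniformly in $r\in\mathbb Q^2$, $i$ and $j$. The points $(r,x_i)$ with $r\in\mathbb Q^2$ therefore form a computable metric presentation.

**$Z$ has no computable Banach presentation.** Suppose it has one. In what follows, "rational" and "computable" refer to that presentation.

*The map $(r,x)\mapsto r$ is computable.* We have $\Gamma(r,0)\le|r_1|+|r_2|/4$. So near the points $((\pm1,4),0)$, the norm coincides with the linear functionals $r_2\pm r_1/2$. Fix rational vectors $z_\pm$ in these neighbourhoods, together with a rational radius on which this remains true. Then $(\|z_\pm+\delta z\|-\|z_\pm\|)/\delta$ equals the value of $r_2\pm r_1/2$ at $z$, for a small $\delta>0$ that can be computed from $\|z\|$.

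*The map $r\mapsto(r,0)$ is computable.* Put $r^n=(1,\eta_n)$. Then
$$b_j(r^n)=1+\eta_n^2-(\eta_n-\eta_j)^2.\tag{9}$$
Hence $\|(r^n,0)\|=1+\eta_n^2$ and $\|(r^n,x)\|\ge1+\eta_n^2+\frac78\|x\|$. So we can approximate $(r^n,0)$ to any prescribed accuracy. It suffices to search for a rational vector whose first component is close to $r^n$ and whose norm is close to $1+\eta_n^2$. Since $r^0$ and $r^1$ span $\mathbb R^2$, the assertion follows. Consequently $(r,x)\mapsto(0,x)$ is computable too.

*The maps $(r,x)\mapsto f_n(x)$ are uniformly computable.* By (9), $b_j(r^n)\ge 63/64$ for all $j$, and $b_n(r^n)-b_j(r^n)\ge\eta_n^2/4$ for $j\ne n$. Also $|\eta_j\varphi(x)|\le\|x\|/8$ for $\varphi\in K_j$. Therefore, for $M\ge\eta_n^{-2}\|x\|$,
$$\|(Mr^n,x)\|=M(1+\eta_n^2)+\|x\|+\eta_nf_n(x).$$
A suitable $M$ can be computed, because $\|x\|\le\|(0,x)\|$. Taking $n=0$ computes $\|x\|$. The formula then computes every $f_n(x)$.

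*Diagonalization.* Given $e$, search for two rational vectors on which the linear functionals $g_0^e,g_1^e$ have an invertible matrix. Suitable computable linear combinations of these vectors make the matrix the identity. Their $X_e$-components define a normalized map $V_e:\mathbb R^2\to X_e$.

The numbers $g_l^e(V_em)$ are computable uniformly in $e$, $l$ and $m\in\mathbb Q^2$. Let program $e_0$ compute them. Taking $e=e_0$ contradicts Proposition 4(b). This proves Theorem A. ∎

For the upper bound we use Figiel's theorem [Fi]: if $f$ is an isometric embedding between real Banach spaces with $f(0)=0$, then $\|\sum a_ix_i\|\le\|\sum a_if(x_i)\|$ for all finite linear combinations.

**Proposition 5.** *Let $(z_i)$ be a computable metric presentation of a real Banach space. Then the norms of the rational linear combinations of the vectors $z_i-z_0$ are uniformly left-c.e. In particular, $(z_i-z_0)$ is a $\mathbf 0'$-computable Banach presentation.*

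*Proof.* Take the $\mathbb Q$-vector space with basis $\delta_1,\delta_2,\dots$, and put $\delta_0=0$. Let $\mathcal S$ be the set of seminorms $\nu$ on it with $\nu(\delta_i-\delta_j)=\|z_i-z_j\|$ for all $i,j$. Every $\nu\in\mathcal S$ satisfies $\nu(\sum a_i\delta_i)\le\sum|a_i|\,\|z_i-z_0\|$. So $\mathcal S$ is an effectively closed subset of a computably compact product of intervals.

The set $\mathcal S$ contains $\nu_0(\sum a_i\delta_i)=\|\sum a_i(z_i-z_0)\|$. For any $\nu\in\mathcal S$, the map $z_i-z_0\mapsto\delta_i$ extends to an isometric embedding into the Banach space determined by $\nu$. Figiel's theorem gives $\nu_0\le\nu$. Hence, for rational $q$, we have $\nu_0(a)>q$ if and only if $\{\nu\in\mathcal S:\nu(a)\le q\}$ is empty. This is a c.e. condition. ∎

## 6. Proof of Theorem B and Corollary C

We cut small caps off the Hilbert ball. Controlling isometries by small changes of the unit ball is a classical technique; see for example [Be]. What matters here is that the change can be decoded effectively from any presentation.

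Let $e_*,e_0,e_1,\dots$ be the standard orthonormal basis, and let $\mathbb T$ be the set of scalars of modulus $1$. Put $a_i=(e_*+e_i)/\sqrt2$ and
$$S_G=\{e_*\}\cup\{a_i:i\in\mathbb N\}\cup\{(e_i+e_j)/\sqrt2: ij\text{ is an edge of }G\},$$
$$\|x\|_G=\max\Big\{|x|,\ c\sup_{v\in S_G}|\langle x,v\rangle|\Big\}.$$
Distances below are Hilbert distances. Distinct members of $S_G$ have inner product $0$, $1/2$ or $1/\sqrt2$. So the sets $\mathbb Tv$, for $v\in S_G$, are more than $3/4$ apart. We record four facts.

- **(F1)** If $|x|=1<\|x\|_G$, then $\operatorname{dist}(x,\mathbb TS_G)^2=2-2\|x\|_G/c$. In particular $\mathbb TS_G=\{x:|x|=1,\ \|x\|_G=c\}$.
- **(F2)** On the open set $\{\|x\|_G>|x|\}$, the norm is locally $c|\langle\cdot,v\rangle|$ for a single $v$. Indeed, $|x|=1<c|\langle x,v\rangle|$ implies $\operatorname{dist}(x,\mathbb Tv)<\sqrt{2-2/c}<3/8$, and this determines $v$.
- **(F3)** We have $\|\cdot\|_G=|\cdot|$ near $e_0$, because $c/\sqrt2<1$.
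- **(F4)** For $i\ne j$, the norm $\|e_i+e_j\|_G$ is $c\sqrt2$ if $ij$ is an edge, and $\sqrt2$ otherwise.

*Proof of (1).* Let $x$ be finitely supported. If $v\in S_G\setminus\{e_*\}$ is not supported inside the support of $x$, then $c|\langle x,v\rangle|\le c|x|/\sqrt2\le|x|$. So only finitely many $v$ matter, and they can be listed using $G$.

*Proof of (3).* A graph isomorphism induces a surjective linear isometry by permuting the basis. Conversely, let $T:Y_G\to Y_{G'}$ be a surjective linear isometry. By (F3), $\|\cdot\|_{G'}^2$ is a positive definite quadratic form on a neighbourhood of $Te_0$. It is therefore constant on no line segment there. By (F2), $\|\cdot\|_{G'}=|\cdot|$ on this neighbourhood. So $|Tx|=|x|$ on an open set, and hence everywhere.

Thus $T$ preserves inner products. By (F1) it maps $\mathbb TS_G$ onto $\mathbb TS_{G'}$. The vector $e_*$ is the only member of $S_G$ that has inner product $1/2$ with no member of $S_G$. Hence $Te_*=\zeta e_*$ for some $\zeta\in\mathbb T$. The $a_i$ are exactly the vectors $v\in\mathbb TS_G$ with $\langle v,e_*\rangle=1/\sqrt2$. So there is a permutation $\pi$ with $Ta_i=\zeta a_{\pi(i)}$, and then $Te_i=\zeta e_{\pi(i)}$.

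By (F4), $\pi$ is a graph isomorphism. It is computable from $T$, since $\pi(i)$ is the unique $j$ with $|\langle Te_i,e_j\rangle|>1/2$.

*Proof of (2).* Fix a $\mathbf d$-computable Banach presentation of $Y_G$, and work relative to $\mathbf d$. By (F3), there is a ball with rational centre $z$ and rational radius on which $\|\cdot\|_G=|\cdot|$. For small $x$,
$$|x|^2=\tfrac12\big(\|z+x\|_G^2+\|z-x\|_G^2\big)-\|z\|_G^2.$$
By scaling and polarization, the Hilbert norm and the inner product are computable. Let $Q$ consist of the vectors $x/|x|$, where $x$ is a nonzero rational vector. By (F1), the condition $\operatorname{dist}(x,\mathbb TS_G)<\delta$ is c.e. for $x\in Q$ and sufficiently small rational $\delta>0$.

Fix $w\in Q$ with $|w-e_*|<1/10$, and let $\zeta\in\mathbb T$ satisfy $\langle w,\zeta e_*\rangle>0$. Search for $x\in Q$ within $1/10$ of $w$ and within $\delta$ of $\mathbb TS_G$. Such an $x$ is within $\delta$ of $\mathbb Te_*$. Multiply it by the unit scalar that makes its inner product with $w$ positive. The result is within $O(\delta)$ of $\zeta e_*$, with an absolute constant. So $\zeta e_*$ is computable.

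Now suppose $x\in Q$ is within $\delta$ of $\mathbb TS_G$ and $|\langle x,\zeta e_*\rangle-1/\sqrt2|<\delta$, where $\delta$ is small. Then $x$ is within $4\delta$ of some $\zeta a_i$. Conversely, every $\zeta a_i$ is a limit of such vectors $x$.

Enumerate these $x$ for one fixed small $\delta\le1/100$. Since $|a_i-a_j|=1$ for $i\ne j$, we can decide whether two of them approximate the same $\zeta a_i$, and discard repetitions. Refine each remaining approximation using smaller values of $\delta$. This yields a computable sequence $(\zeta a_{\pi(k)})_k$, where $\pi$ is a permutation of $\mathbb N$.

The sequence $\zeta e_{\pi(k)}=\sqrt2\,\zeta a_{\pi(k)}-\zeta e_*$ is then computable. By (F4), the pullback $G'$ of $G$ under $\pi$ is computable. The map $e_*\mapsto\zeta e_*$, $e_k\mapsto\zeta e_{\pi(k)}$ is a computable linear isometry from the standard presentation of $Y_{G'}$ onto the given presentation. ∎

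*Proof of Corollary C.* By Theorem B, the same degrees compute a copy of $G$ and a Banach presentation of $Y_G$. For computable $G$, the graph and the space also have the same $\mathbf d$-computable dimension for every $\mathbf d$.

Hirschfeldt, Khoussainov, Shore and Slinko [HKSS] give an effective coding of countable structures into graphs that preserves these dimensions. So the following results for countable structures transfer to the spaces $Y_G$:

- computable categoricity is $\Pi^1_1$-complete [DKL+];
- every finite computable dimension occurs [Go];
- $\mathbf 0^{(\alpha)}$ is a degree of categoricity for every computable ordinal $\alpha$ [CFS];
- some computable structure has no degree of categoricity [Mi].

It remains to check that the index set for Banach spaces is $\Pi^1_1$. Being an index of a Banach presentation is arithmetical, and so is the existence of a computable surjective linear isometry between two presentations. The existence of an arbitrary surjective linear isometry is $\Sigma^1_1$. Hence the statement "every isometric computable presentation is computably isometric" is $\Pi^1_1$. ∎

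## References

- [Be] S. Bellenot, *Banach spaces with trivial isometries*, Israel J. Math. 56 (1986).
- [BM] T. Brown and T. McNicholl, *Analytic computable structure theory and $L^p$-spaces part 2*, Arch. Math. Logic 59 (2020); arXiv:1801.00355.
- [CFS] B. Csima, J. Franklin and R. Shore, *Degrees of categoricity and the hyperarithmetic hierarchy*, Notre Dame J. Formal Logic 54 (2013).
- [CMS] J. Clanin, T. McNicholl and D. Stull, *Analytic computable structure theory and $L^p$ spaces*, Fund. Math. 244 (2019).
- [DKL+] R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalbán and D. Turetsky, *The complexity of computable categoricity*, Adv. Math. 268 (2015).
- [DM] R. Downey and A. Melnikov, *Computable Structure Theory: A Unified Approach*, Springer.
- [Fi] T. Figiel, *On non linear isometric embeddings of normed linear spaces*, Bull. Acad. Polon. Sci. 16 (1968).
- [GK] G. Godefroy and N. Kalton, *Lipschitz-free Banach spaces*, Studia Math. 159 (2003).
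- [Go] S. Goncharov, *The problem of the number of nonautoequivalent constructivizations*, Algebra i Logika 19 (1980).
- [HKSS] D. Hirschfeldt, B. Khoussainov, R. Shore and A. Slinko, *Degree spectra and computable dimensions in algebraic structures*, Ann. Pure Appl. Logic 115 (2002).
- [Mc1] T. McNicholl, *A note on the computable categoricity of $\ell^p$ spaces*, in Evolving Computability (CiE 2015), Springer.
- [Mc2] T. McNicholl, *Computable copies of $\ell^p$*, Computability 6 (2017).
- [Me] A. Melnikov, *Computably isometric spaces*, J. Symbolic Logic 78 (2013).
- [Mi] R. Miller, *d-computable categoricity for algebraic fields*, J. Symbolic Logic 74 (2009).
- [MN] A. Melnikov and K. M. Ng, *Computable structures and operations on the space of continuous functions*, Fund. Math. 233 (2016).
- [PR] M. Pour-El and J. I. Richards, *Computability in Analysis and Physics*, Springer, 1989.
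- [XZ] R. Xie and X. Zhao, *Computable presentations of separable Lebesgue spaces*, arXiv:2610.30565.
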